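# Quotient Quiver Subtraction – Proofs and Obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quotient quiver subtraction predicts the quiver obtained by gauging a subgroup of the Coulomb branch symmetry of a 3d $\mathcal N=4$ unitary quiver. This paper proves the $\mathrm{Sp}(n)$, $\mathrm{SO}(N)$ and $\mathrm{Sp}(n)+\frac12\mathsf F$ prescriptions as isomorphisms of graded Poisson rings, for all ranks and with an arbitrary unitary quiver attached to the long leg. The first two prescriptions have to be amended. A new rule gauges $\mathrm U(N)$ with a symmetric hypermultiplet. Conversely, no general prescription that returns unitary quivers can gauge $G_2$, any other exceptional group, or a block-diagonal product.

## 1 Introduction

This paper studies *quotient quiver subtraction* [1–4], a family of operations intended to gauge a subgroup $H$ of the Coulomb branch symmetry of a quiver. A long leg $(1)-(2)-\cdots-(N)$ carries a $\mathrm U(N)$ symmetry. The operation edits this leg so that the new Coulomb branch is the hyper-Kähler quotient of the old one by $H$.

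Bennett, Hanany and Kumaran [3] proposed such rules for $\mathrm{Sp}(n)$, for $\mathrm{SO}(N)$, and for $\mathrm{Sp}(n)$ with a half-hypermultiplet. They inferred the rules from brane systems for SQCD and compared Hilbert series in examples, assuming complete Higgsing. They also asked for rules for exceptional groups. Their later work [4] gauges $\mathrm U(n)\times\mathrm U(n')$ by introducing a symplectic node, and leaves products of orthogonal and symplectic groups open.

The following rules are proved here at the level of chiral rings (Theorems 1–4). Complete Higgsing is not assumed.

| Gauging | Leg | Replaced by | Connecting edges |
|---|---|---|---|
| $\mathrm{Sp}(n)$ | $(1)-\cdots-(2n)-(j)$, $j\ge 2n$ | $\mathrm U(n)\times \mathrm U(j-n)$ | copied to both nodes |
| $\mathrm O(N)$ | $(1)-\cdots-(N)$ | $\mathrm U(N)$ | lacing doubled, new node long |
| $\mathrm U(N)+S^2$ | $(1)-\cdots-(N)$ | $\mathrm U(N)$ with one extra flavour | lacing doubled, new node long |
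| $\mathrm{Sp}(n)+\frac12\mathsf F$ | $(1)-\cdots-(2n)$ | $\mathrm U(n)$ | lacing doubled, new node short |

The first two rows correct [3]. The split into ranks $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$ proposed there is not valid in general once $j\ge 2n+2$. On a framed quiver the lacing rule gauges $\mathrm O(N)$, and $\mathrm{SO}(N)$ gives a double cover. The worked examples of [3] are unaffected, and the subtraction in each is a special case of the theorems.

Theorem 5 is a converse. Among irreducible connected subgroups of $\mathrm{SU}(N)$, only $\mathrm{SU}(N)$, $\mathrm{SO}(N)$ and $\mathrm{Sp}(N/2)$ can have a rule with unitary output. This holds for any length of leg and with any added hypermultiplets.

The physics behind the rules is the S-duality of orientifold boundary conditions [5]. Coulomb branches are understood in the sense of [6,7]. The closest rigorous result is the relative Langlands duality for $\mathrm{GL}_{p+q}/(\mathrm{GL}_p\times \mathrm{GL}_q)$ of Chen, Devalapurkar, Macerato and Nadler [8]. For simply laced quivers, Theorem 1 is its counterpart under the dictionary of [9,10]. The proof below is independent and also covers non-simply laced quivers. For affine quivers of classical type, related constructions appear in de Campos Affonso's symmetric bow varieties (see [7, §1]). To the author's knowledge Theorems 2–5 have not been proved before. The method combines Teleman's two-chart description of Coulomb branches [11] with the codimension-two arguments of [6].

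**Organisation of the paper.** Section 2 describes the chiral rings, and Section 3 gives matrix models of the long leg. Section 4 reduces each rule to a calculation on the leg alone. These calculations occupy Sections 5–8. Section 9 proves the obstruction, and Section 10 lists what remains open.

## 2 Coulomb Branch Chiral Rings

All groups are complexified, and $\mathrm{Sp}(n)\subset \mathrm{GL}_{2n}$. A *unitary quiver* has gauge nodes $\mathrm U(n_i)$ with positive rational lengths $d_i$. Loops and multiple edges are allowed. An edge $i\to k$ has a *lacing* $(\lambda,\lambda')$. These are positive integers, one dividing the other, with $\lambda/\lambda'=d_i/d_k$.

Write $w_{i\alpha}$ for the eigenvalues of the vector multiplet scalars and $m_{i\alpha}$ for the fluxes. For each pair $(\alpha,\beta)$ the edge has a *weight* $\chi$, with
$$\ell_\chi=w_{i\alpha}-w_{k\beta}-\text{mass},\qquad q_\chi(m)=\lambda' m_{k\beta}-\lambda m_{i\alpha}.\tag{2.1}$$
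It contributes $\frac12|q_\chi(m)|$ to the conformal dimension $\Delta$ in the monopole formula [12]. Weights with $q_\chi=0$ are ignored. A flavour is an edge to an ungauged node with $w=m=0$.

Each edge of the starting quiver outside the long leg is given its own mass. Masses are polynomial variables, set to zero at the end. In every quiver below, the hyperplanes $\ell_\chi=0$ are then distinct from one another and from the root hyperplanes.

The Coulomb branch of pure $\mathrm U(n)$ is
$$J_n=\{(Q,U): Q(z)\text{ monic of degree }n,\ U\in(\mathbb C[z]/Q)^\times\},$$
where $Q=\prod_\alpha(z-w_\alpha)$ and $u_\alpha=U(w_\alpha)$. The coefficients of $Q$ are the Casimirs. *Rescaling* the node by $f(z)$ means $U\mapsto fU$.

Let $J$ be the product of the $J_{n_i}$ and the space of masses. A function on $J$ has a finite expansion $F=\sum_m F_m u^m$, with $F_m$ rational in $w$. The chiral ring of the Coulomb branch $\mathcal C$ is
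$$A=\{F\in\mathbb C[J]:\ \operatorname{ord}_{\ell_\chi}F_m\ge q_\chi(m)\text{ for all }\chi,m\}.\tag{2.2}$$
Its grading and non-zero brackets are
$$\Delta(w)=1,\qquad \Delta(u^m)=-\tfrac12\sum_\chi q_\chi(m),\qquad \{w_{i\alpha},u_{i\alpha}\}=d_iu_{i\alpha}.\tag{2.3}$$

This is the ring of [6], or of [7] in the non-simply laced case. Those rings embed in $\mathbb C[J]$ and are free over the ring $B$ of Casimirs and masses, so they are determined in codimension one. There, localisation gives $\mathbb C[J]$ on a root hyperplane and the abelian conditions (2.2) on a matter hyperplane. See also [11,13]. The ring is finitely generated, and at zero mass its Hilbert series is the monopole formula whenever that converges [6,7].

**Lemma 1** (cf. [11]). *Delete a set of edges, and let $A_0$ be the resulting ring. Put $\delta=\prod\ell_\chi$ and $\sigma(u^m)=u^m\prod\ell_\chi^{q_\chi(m)}$, with products over the deleted weights. Then*
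$$A=A_0\cap\sigma(A_0),\qquad A[\delta^{-1}]=A_0[\delta^{-1}].$$

*Proof.* The map $\sigma$ rescales each node by a ratio of products of shifted polynomials $Q_k$. It is therefore an automorphism of $J$ where $\delta\ne0$, and it preserves orders along the undeleted hyperplanes. For $F\in A_0$, it follows that $\sigma^{-1}F\in A_0$ exactly when $\sigma^{-1}F$ has no pole along the deleted hyperplanes. These are the missing conditions in (2.2). The second identity is immediate from (2.2). ∎

**Lemma 2.** *$X=\operatorname{Spec}A$ is Cohen–Macaulay.*

*Proof.* This adapts Bellamy's argument [14]. Imposing (2.2) on Laurent polynomials in $u$ with polynomial coefficients defines a variety $X_{\rm ab}$. In the variables $w_{i\alpha}/d_i$ it is the mass deformation of an ordinary abelian Coulomb branch. It is thus a torus quotient of the abelian Coulomb branch in which the masses are gauged, and the latter has symplectic singularities [14]. Reductive quotients preserve rational singularities [15], so $X_{\rm ab}/W$ has rational singularities, where $W$ is the Weyl group.

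By Lemma 1 with all edges deleted, $X$ is normal. It maps birationally to $X_{\rm ab}/W$. In codimension one it agrees with $J$ or, étale locally, with $X_{\rm ab}$. Hence the top form $\bigwedge dw\wedge d\log u\wedge d(\text{masses})$ is regular and nowhere zero on its smooth locus. This form is pulled back from $X_{\rm ab}/W$, so it stays regular on any resolution of $X$. Thus $X$ has canonical singularities, which are Cohen–Macaulay [16]. ∎

**Lemma 3.** *A Poisson bracket of degree $-1$ on $\prod J_{n_i}$ equals (2.3) if it gives the Casimirs the same Hamiltonian vector fields.*

*Proof.* These vector fields frame the fibres of the map to the Casimirs, so the bracket is non-degenerate. The difference of the two symplectic forms is closed and annihilates vertical vectors. It is therefore a polynomial two-form in the Casimirs. It has degree 1, whereas a non-zero form of this kind has degree at least 2. ∎

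## 3 The Long Leg

Let $T_N$ be the quiver $(1)\to\cdots\to(N)$, and let $T_{N,j}$ be $T_N\to(j)$ with $j\ge N$. All lengths are 1. Define
$$Y_N=\{(x,v)\in\mathfrak{gl}_N\times\mathbb C^N: v\text{ is cyclic for }x\}.$$
For $x\in\mathfrak{gl}_N$, a column $a$, a row $b$ and a monic polynomial $D$ of degree $j-N$, put $Q=\det(z-x)$ and
$$L(z)=\begin{pmatrix}z-x&a\\ b&D(z)\end{pmatrix},\qquad P=\det L=QD-b\operatorname{adj}(z-x)\,a.\tag{3.1}$$
The cokernel $\mathsf M$ of $L$ on $\mathbb C[z]^{N+1}$ has dimension $j$. Let $Y_{N,j}$ be the space of $(x,a,b,D,g)$ in which $g$ generates the $\mathbb C[z]$-module $\mathsf M$. It is the complement of a hypersurface in a vector bundle over affine space, so it is smooth and affine. Represent $g$ by $(g_0,g_1)\in\mathbb C[z]^N\oplus\mathbb C[z]$.

Such models are known in other forms [17,18]. A proof is included to fix the structures needed later.

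**Lemma 4.** *There are isomorphisms $\mathcal C(T_N)\cong Y_N$ and $\mathcal C(T_{N,j})\cong Y_{N,j}$ with the following properties.*

1. *For $k\le N$, $Q_k$ is the characteristic polynomial of the upper left $k\times k$ block of $x$. The node $(j)$ has polynomial $P$.*
2. *Rescaling the last node by $f$ is $v\mapsto f(x)v$ or $g\mapsto fg$.*
3. *The natural $\mathrm{GL}_N$ action has moment map $x$.*
4. *With $\Delta(z)=\Delta(x)=1$,*
$$\Delta(v)=\tfrac{1-N}2,\quad \Delta(a)=\Delta(b)=\tfrac{j-N+1}2,\quad\Delta(g_0)=\tfrac{1-j}2,\quad \Delta(g_1)=-\tfrac N2.$$

*Proof.* Clearly $Y_1=J_1$. Assume the result for $Y_N$, and consider two charts of $Y_{N,j}$.

Suppose $a$ is cyclic. Then $b\mapsto b\operatorname{adj}(z-x)a$ is an isomorphism onto the polynomials of degree less than $N$, so $(b,D)$ can be traded for $P$. The last basis vector $e$ generates $\mathsf M$, so $g=Ue$. This chart is $Y_N\times J_j$, with coordinates $(x,a;P,U)$.

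Suppose $b$ is cyclic. Define a cyclic vector $a'$ by $b\operatorname{adj}(z-x)a'=-1$. The last row of $\operatorname{adj}L$ is $(-b\operatorname{adj}(z-x),\,Q)$. It vanishes for no $z$, so it gives an isomorphism $\mathsf M\to\mathbb C[z]/P$. Let $U'$ be the image of $g$. This chart is $Y_N\times J_j$, with coordinates $(x,a';P,U')$.

By (3.1), the transition is $a'=P(x)^{-1}a$ and $U'=QU$. Up to a constant sign in $U'$, this is the map $\sigma$ for the last edge. The complement of the two charts has codimension two. Lemma 1 now gives $\mathcal C(T_{N,j})\cong Y_{N,j}$.

Properties 1–3 can be read off in the first chart, where $\mathrm{GL}_N$ acts only on the factor $Y_N$. The degrees of $a$ and $U$ follow from (2.3), and the others from homogeneity of $L$.

For $j=N+1$ one has $L=z-\hat x$ and $\mathsf M=\mathbb C^{N+1}$, so $Y_{N,N+1}=Y_{N+1}$. It remains to prove property 3 for $\mathrm{GL}_{N+1}$. Give $Y_{N+1}$ the Lie–Poisson bracket in which $\hat x$ is the moment map and the components of $v$ commute. The Casimirs of $\hat x$ then generate the rescalings of the last node. Those of smaller blocks act through $\mathrm{GL}_N$, so by induction they generate the standard flows in the first chart. By Lemma 3 this bracket is (2.3). ∎

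## 4 Hyper-Kähler Quotients

A *target* $\mathcal Q$ consists of a leg $T=T_N$ or $T_{N,j}$, any other unitary quiver, and *connecting edges*. These run from the last node of $T$ to the other quiver or to flavours. Write $Y=\mathcal C(T)$, and write $P$ for the polynomial of the last node in both cases.

Apply Lemma 1 to the connecting edges. The functions $x,a,b,D$ carry no flux on the last node or beyond it, so they lie in $A$. Hence $A\subset A_0$ is stable under $\mathrm{GL}_N$, with moment map $x$. This is the Coulomb branch symmetry of the leg: the diagonal entries of $x$ generate its topological symmetries.

Let $H\subset\mathrm{GL}_N$ be reductive, let $R$ be a symplectic representation of $H$, and let $\mu$ be the total moment map. The quotient $(\mathcal C(\mathcal Q)\times R)///H$ has chiral ring
$$A^{\rm red}=\big(A\otimes\mathbb C[R]/(\mu)\big)^H.$$
Taking invariants is exact, so this construction commutes with setting the masses to zero.

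Let $T'$ be a quiver with no edges between gauge nodes. Say that $T'$ *replaces $T$ with exponents $(\kappa,\kappa')$* if the following hold.

- **(R1)** There is a graded isomorphism $(Y\times R)///H\cong\mathcal C(T')$, and $\operatorname{rk}T'=\operatorname{rk}T+\frac12\dim R-\dim H$.
- **(R2)** The polynomials $Q_i'$ of $T'$ are polynomial functions of $x,a,b,D$ and $\phi\in R$. On $\mu=0$ they determine $\det(z-x)$, and $P=\prod_i (Q_i')^{\kappa'}$. Rescaling the last node by $f$ rescales each node of $T'$ by $f^\kappa$.
- **(R3)** $H$ has finitely many orbits on the pairs $(x,\phi)$ with $\mu=0$ and $\det(z-x)$ fixed.

By (R2) and Lemma 3, the isomorphism in (R1) is Poisson when the nodes of $T'$ have length $\kappa/\kappa'$.

Define $\mathcal Q'$ by replacing $T$ with $T'$. Each connecting edge of lacing $(\lambda,\lambda')$ becomes an edge of lacing $(\kappa\lambda,\kappa'\lambda')$, with the same mass, from each node of $T'$. Primes denote the objects of Section 2 for $\mathcal Q'$.

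**Lemma 5.** *The scheme $Z=\{\mu=0\}$ is a complete intersection in $X\times R$, and $A^{\rm red}$ is flat over $B'$.*

*Proof.* Let $r=\operatorname{rk}\mathcal Q$, and let $s$ be the number of masses. Then $\dim X=2r+s$, and the fibres of $X\to\operatorname{Spec}B$ have dimension $r$.

Fix $P$, the masses, the Casimirs outside the leg, and a conjugacy class $\mathcal O\subset\mathfrak{gl}_N$. The coefficients of $Q_1,\dots,Q_N$ Poisson commute on the symplectic manifold $\mathcal O$. Their image therefore has dimension at most $\frac12\dim\mathcal O$. So the locus $x\in\mathcal O$ in $X$ has dimension at most $r+\frac12\dim\mathcal O$. By equivariance, the locus with a given $x\in\mathcal O$ has dimension at most $r-\frac12\dim\mathcal O$.

Orbits in the zero level of a moment map are isotropic. By (R3), the set $\{\mu=0\}\subset\mathcal O\times R$ has dimension at most $\frac12\dim\mathcal O+\frac12\dim R$. By (R2), finitely many classes $\mathcal O$ lie over a point of $\operatorname{Spec}B'$. Hence every fibre of $Z\to\operatorname{Spec}B'$ has dimension at most $r+\frac12\dim R$.

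Since $\dim B'=r+\frac12\dim R-\dim H+s$, it follows that
$$\dim Z\le\dim(X\times R)-\dim H.$$
By Lemma 2, $Z$ is a Cohen–Macaulay complete intersection. Its fibres over the smooth base $\operatorname{Spec}B'$ have the expected dimension, so it is flat over $B'$. The same holds for the direct summand $A^{\rm red}$ of $\mathbb C[Z]$. ∎

By flatness, $Z$ remains a complete intersection at zero mass. This is the property that the Weyl integration formula of [3] presupposes.

**Proposition 6.** *$A^{\rm red}$ is a graded Poisson subring of $A'$. The two rings are equal if they agree at the generic point of each connecting hyperplane. This is always so when $\kappa'=1$.*

*Proof.* By (R1), $A_0^{\rm red}=A_0'$. By Lemma 1, the map $A^{\rm red}\to A_0'$ becomes an isomorphism on inverting $\delta'$. By Lemma 5 it is injective.

The map $\sigma$ commutes with $H$ and fixes $\mu$. It rescales the last node by $\Pi^{-1}$, where
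$$\Pi(z)=\prod_{\text{connecting edges}}Q_k(z-\text{mass})^{\lambda}.\tag{4.1}$$
For each such edge it also multiplies $u_{k\beta}$ by $\prod_\alpha(w_\alpha-w_{k\beta}-\text{mass})^{\lambda'}$, where the $w_\alpha$ are the roots of $P$. By (R2), $\sigma$ descends to $\sigma'$. Hence
$$A^{\rm red}\subset A_0'\cap\sigma'(A_0')=A'.$$

The contribution of the connecting edges to the grading (2.3) depends only on ranks and total fluxes. The last node has $\kappa'$ times the rank and $\kappa$ times the total flux of $T'$, so these contributions agree.

A flat module over a polynomial ring is the intersection of its localisations at primes of height one. It is therefore enough to compare the rings at the generic point of each connecting hyperplane $\ell=0$.

Suppose $\kappa'=1$. At such a point the last node and all nodes outside the leg have distinct eigenvalues. Work étale locally, so that these eigenvalues are functions and $A_0$ is graded by their fluxes. The local form of $A'$ is spanned by the elements $\ell^{\max(0,q'(m'))}u^{m'}$.

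The monomial $u^{m'}$ lifts locally to an invariant $F\in A_0\otimes\mathbb C[R]$ of definite flux $m$. By (R2), $m=\kappa m'$ on the last node, so $q(m)=q'(m')$. By (2.2), $\ell^{\max(0,q(m))}F$ lies locally in $A\otimes\mathbb C[R]$. Thus every spanning element comes from $A^{\rm red}$. ∎

**Unframed quivers.** Suppose there are no flavours and each $c_i=1/d_i$ is an integer, so that the leg is long. The flux $c$ is neutral for every weight, so $u^c$ is a unit. The overall $\mathrm U(1)$ is removed by setting $u^c=1$ and dividing by the flow of $\log u^c$, which translates all eigenvalues.

Units are $\mathrm{SL}_N$-invariant, and the flow has the invariant slice $\operatorname{tr}x=0$. This removal therefore commutes with the quotient by any $H\subset\mathrm{SL}_N$. The image of $u^c$ is a unit generating the same flow, so it is a constant multiple of $u^{c'}$, with $c_i'=1/d_i'$.

**Two standard facts** are used below. First, a surjective birational morphism from an irreducible affine variety to a normal affine variety is an isomorphism. Second, for a symmetric pair $\mathfrak g=\mathfrak k\oplus\mathfrak p$ of matrix Lie algebras, $K$ has finitely many orbits on the elements of $\mathfrak p$ with a given characteristic polynomial [19].

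## 5 $\mathrm{Sp}(n)$ Quotient Quivers

Let $\omega$ be the symplectic form on $V=\mathbb C^{2n}$, and let $s$ be self-adjoint for $\omega$. Pfaffians show that $\det(z-s)=p(z)^2$, and that $C(z)=p(z)(z-s)^{-1}$ is polynomial. Put
$$E=\mathbb C[z]/p,\qquad \Omega(\xi,\eta)=\omega(\xi,C(z)\eta).\tag{5.1}$$
Then $\Omega$ is an alternating $E$-bilinear form, and $\omega$ is its coefficient of $z^{n-1}$. The Jordan blocks of $s$ occur in equal pairs. If every eigenspace has dimension two, then $(V,\Omega)\cong(E^2,\det)$. Every monic $p$ of degree $n$ arises in this way.

Take $T=T_{2n,j}$ and $R=0$. The equation $\mu=0$ says that $x=s$ is self-adjoint, so $\mu^{-1}(0)\subset Y_{2n,j}$ is smooth and irreducible. Write $b=\omega(\bar b,\cdot)$. Then (3.1) factorises:
$$P=p_1p_2,\qquad p_1=p,\qquad p_2=pD-\Omega(\bar b,a).\tag{5.2}$$
The factors have degrees $n$ and $j-n$. Define
$$U_1=\omega(a,Cg_0)\bmod p_1,\qquad U_2=p_1g_1-bCg_0\bmod p_2.\tag{5.3}$$
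Both expressions vanish on the columns of $L$, so they are well defined on $\mathsf M$.

The module $\mathsf M$ is cyclic exactly when $L(w)$ has corank at most one for all $w$. This is automatic unless $p(w)=0$. In that case it says that $\ker(w-x)$ has dimension two and that neither $a$ nor $\bar b$ lies in $\operatorname{im}(w-x)$. The maps (5.3) are then surjective, and they send a generator to units. This gives a morphism
$$Y_{2n,j}///\mathrm{Sp}(n)\longrightarrow J_n\times J_{j-n}.\tag{5.4}$$

*It is birational.* If $p_1$ and $p_2$ are coprime, then $\Omega(\bar b,a)=-p_2$ is a unit of $E$. So $(a,\bar b)$ is an $E$-basis with prescribed determinant, and $(x,a,b,D)$ is determined up to $\mathrm{Sp}(n)$. The Chinese remainder theorem recovers $g$ from $(U_1,U_2)$.

*It is surjective.* Given $(p_1,U_1;p_2,U_2)$, lift $U_2$ to a polynomial $\tilde U_2$ coprime to $p_1$. In $V=E^2$ take
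$$a=e_1,\qquad \bar b=-(\tilde U_2/U_1)\,e_1+p_2e_2,\qquad g_0=U_1e_2.$$
Then $D=(p_2+\Omega(\bar b,a))/p_1$ and $g_1=(\tilde U_2+\Omega(\bar b,g_0))/p_1$ are polynomials, and $D$ is monic of degree $j-2n$. The module $\mathsf M$ is cyclic by the criterion above. The element $g$ has the required images. These are units, so $g$ is a generator.

Hence (5.4) is an isomorphism. By Lemma 4, $U_1$ and $U_2$ have degree zero. Both are $\mathbb C[z]$-linear in $g$. Condition (R3) holds for the symmetric pair $(\mathfrak{gl}_{2n},\mathfrak{sp}_{2n})$. Proposition 6 applies with exponents $(1,1)$.

**Formal Statement of the Rule**

**Theorem 1.** *Let $\mathcal Q$ be any target with leg $(1)-\cdots-(2n)-(j)$, where $j\ge2n$. Form $\mathcal Q'$ as follows.*

1. *Delete $(1)-\cdots-(2n)$.*
2. *Split $\mathrm U(j)$ into $\mathrm U(n)$ and $\mathrm U(j-n)$, each carrying all the connecting edges and flavours.*

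*Then $\mathcal C(\mathcal Q)///\mathrm{Sp}(n)\cong\mathcal C(\mathcal Q')$ as graded Poisson varieties.*

**Comments.** This split agrees with that of [3] exactly when $j=2n$ or $j=2n+1$. These are the only values in the brane derivation and the examples of [3].

### 5.1 $\mathcal C\big[(1)-(2)-(4)-[6]\big]///\mathrm{Sp}(1)$

This good quiver meets the hypotheses of [3]. Its symmetry algebra is $\mathfrak{su}(2)\oplus\mathfrak u(1)\oplus\mathfrak{su}(2)$. Gauging the first factor must leave four operators with $\Delta=1$.

Theorem 1 gives $\mathrm U(1)$ and $\mathrm U(3)$, each with six flavours, which supply $1+3$ such operators. The equal split gives two copies of $\mathrm U(2)$ with six flavours, which supply only two. So the equal split fails here.

## 6 $\mathrm O(N)$ and $\mathrm{SO}(N)$ Quotient Quivers

Take $T=T_N$ and $R=0$, with $N$ of either parity. The equation $\mu=0$ says that $x$ is symmetric. Put
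$$U(z)=v^{\mathsf T}\operatorname{adj}(z-x)\,v.\tag{6.1}$$
The cyclic vector identifies $(\mathbb C^N,x,v)$ with $(\mathbb C[z]/Q,\,z,\,1)$. The orthogonal form becomes
$$\langle f,h\rangle_U=\text{coefficient of }z^{N-1}\text{ in }(fhU\bmod Q).\tag{6.2}$$
This form is non-degenerate exactly when $U$ is a unit, and all non-degenerate symmetric forms are equivalent. So each point of $J_N$ corresponds to one free $\mathrm O(N)$ orbit, and
$$Y_N///\mathrm O(N)\cong J_N.$$
By Lemma 4, $U$ has degree zero, and $v\mapsto f(x)v$ sends $U$ to $f^2U$. Condition (R3) holds for $(\mathfrak{gl}_N,\mathfrak{so}_N)$. Proposition 6 applies with exponents $(2,1)$.

The quotient by $\mathrm{SO}(N)$ is the étale double cover of $J_N$ given by
$$\rho=\det(v,xv,\dots,x^{N-1}v),\qquad \rho^2=\pm\prod_\alpha U(w_\alpha).\tag{6.3}$$
Thus $\rho$ has flux $(\frac12,\dots,\frac12)$ on the new node. The new charges $q_\chi'$ are integers on such fluxes. Definition (2.2) and the proofs of Section 4 apply unchanged to this cover.

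For an unframed target, the unit $u^{c'}$ has flux $\frac12$ on the new node, so it generates the double cover. Setting it to 1 on the cover is the same as setting $u^{2c'}=1$ on $\mathcal C(\mathcal Q')$.

**Formal Statement of the Rule**

**Theorem 2.** *Let $\mathcal Q$ be a target with leg $(1)-\cdots-(N)$, whose last node is not the short end of any edge. Form $\mathcal Q'$ as follows.*

1. *Delete $(1)-\cdots-(N-1)$.*
2. *Replace each connecting lacing $(\lambda,\lambda')$ by $(2\lambda,\lambda')$. This doubles the flavours of $\mathrm U(N)$.*

*Then $\mathcal C(\mathcal Q)///\mathrm O(N)\cong\mathcal C(\mathcal Q')$ as graded Poisson varieties. The quotient by $\mathrm{SO}(N)$ is the double cover that also allows fluxes in $(\mathbb Z+\frac12)^N$ on the new node. For unframed quivers with the overall $\mathrm U(1)$ removed on the long side, $\mathcal C(\mathcal Q)///\mathrm{SO}(N)\cong\mathcal C(\mathcal Q')$.*

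### 6.1 $\overline{reg.A_2}///\mathrm{SO}(2)$

The Coulomb branch of $(1)-(2)-[3]$ consists of the nilpotent $3\times3$ matrices $x$. The lacing rule returns $\mathrm U(2)$ with six flavours. The operator $x_{13}x_{32}-x_{23}x_{31}$ is invariant under $\mathrm{SO}(2)$ but odd under $\mathrm O(2)$, so this quiver misses it. It matches the flux $(\frac12,-\frac12)$, which has $\Delta=3-1=2$.

## 7 $\mathrm U(N)+S^2$ Quotient Quivers

Take $T=T_N$ and $H=\mathrm{GL}_N$. Let $R$ consist of a symmetric form $S$ on $\mathbb C^N$ and a symmetric form $\tilde S$ on its dual. The equation $\mu=0$ is $x=\tilde SS$.

The group acts freely on $Y_N$, so the quotient is smooth of dimension $2N$. Use it to set $(\mathbb C^N,x,v)=(\mathbb C[z]/Q,\,z,\,1)$. The operator $x$ is self-adjoint for both forms. Relative to $\langle\,,\rangle_1$ in (6.2), they are therefore multiplication by elements $U$ and $\tilde U$. The quotient is
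$$\{(Q,U,\tilde U):U\tilde U\equiv z\bmod Q\}.$$

Both elements fail to be units only if $Q(0)=U(0)=\tilde U(0)=0$. The equation then forces $0$ to be a simple root of $Q$. The local model is $u\tilde u=w$, so this locus has codimension two. The remaining points form two copies of $J_N$, glued by $\tilde U^{-1}=U/z$. By Lemma 1, the quotient is the Coulomb branch of $\mathrm U(N)$ with one massless flavour.

Here $U=S(v,\operatorname{adj}(z-x)v)$ has degree $\frac12$, as (2.3) requires, and it rescales by $f^2$. Condition (R3) holds for the symmetric pair $(\mathfrak{sp}_{2N},\mathfrak{gl}_N)$, whose $\mathfrak p$ is $R$. Proposition 6 applies with exponents $(2,1)$.

**Formal Statement of the Rule**

**Theorem 3.** *Form $\mathcal Q'$ as in Theorem 2, and then add one flavour to the $\mathrm U(N)$ node. Then $(\mathcal C(\mathcal Q)\times R)///\mathrm U(N)\cong\mathcal C(\mathcal Q')$ as graded Poisson varieties.*

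## 8 $\mathrm{Sp}(n)+\frac12\mathsf F$ Quotient Quivers

Take $T=T_{2n}$ and $R=V$, and write $\phi^\dagger=\omega(\phi,\cdot)$. With a suitable normalisation of $\phi$, the equation $\mu=0$ is
$$x=s+\phi\phi^\dagger,\qquad s\text{ self-adjoint}.$$
So $\mu^{-1}(0)$ is open in the vector space of triples $(s,\phi,v)$. Use the notation (5.1). Since $\phi^\dagger s^k\phi=0$ for all $k$,
$$\det(z-x)=p^2,\qquad \operatorname{adj}(z-x)=pC+C\phi\phi^\dagger C.\tag{8.1}$$
For the same reason $f(x)\phi=f(s)\phi$ and $\phi^\dagger f(x)=\phi^\dagger f(s)$.

The matrix $x$ has a cyclic vector exactly when its eigenspaces are lines. This holds exactly when, for every root $w$ of $p$, $\ker(w-s)$ has dimension two and $\phi\notin\operatorname{im}(w-s)$. In that case $V\cong E^2$, and $\Omega(\phi,\cdot)$ is a surjection of $\mathbb C[z]$-modules $(V,x)\to E$. So $v$ is cyclic exactly when
$$U=\Omega(\phi,v)$$
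is a unit. Then $(\phi,v)$ is an $E$-basis with determinant $U$. Each point $(p,U)\in J_n$ therefore corresponds to one free orbit, and
$$(Y_{2n}\times V)///\mathrm{Sp}(n)\cong J_n.$$

The degree of $U$ is $\frac12+(n-1)+\frac{1-2n}2=0$, and $U$ rescales by $f$. Kato [20] showed that $\mathrm{Sp}(n)$ has finitely many orbits on pairs $(s,\phi)$ with $s$ nilpotent and self-adjoint. Applying this to each generalised eigenspace gives (R3). The exponents are $(1,2)$.

Since $\kappa'=2$, equality in Proposition 6 has to be checked. Assume that all connecting edges have lacing $(1,1)$. Consider the hyperplane $\ell=w_1'-w_{k\beta}-\text{mass}$, whose charge is $2m_{k\beta}-m_1'$. At its generic point, $A'$ is generated over the eigenvalues by three kinds of element. Each comes from $A^{\rm red}$.

1. *The elements $u_i'=U(w_i')$.* The components of $v$ carry non-negative flux on the last node, so they lie in $A$.
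2. *The elements $\Pi(w_i')/u_i'$, with $\Pi$ as in (4.1).* Define a row $\tilde v$ by $\tilde v\operatorname{adj}(z-x)v=1$. It rescales as $\tilde v f(x)^{-1}$, so $\tilde v\,\Pi(x)$ satisfies (2.2). By (8.1), $\tilde v\,\Pi(x)C\phi\equiv\Pi/U\bmod p$.
3. *The monomials $(u_{k\beta}\prod_i u_i'^{\,2})^{\pm1}$, and $u^{\pm1}$ for the other eigenvalues outside the leg.* The invariant unit $\rho=\det(v,\dots,x^{2n-1}v)$ has flux $(1,\dots,1)$ on the last node. It restricts to a constant multiple of $\prod_iu_i'^{\,2}$. The monomial $u_{k\beta}\rho$ and the other $u$'s are neutral for every weight that vanishes at this point. They and their inverses therefore lie locally in $A$.

**Formal Statement of the Rule**

**Theorem 4.** *Let $\mathcal Q$ be a target with leg $(1)-\cdots-(2n)$ and simply laced connecting edges. Form $\mathcal Q'$ as follows.*

1. *Delete $(1)-\cdots-(2n-1)$ and replace $\mathrm U(2n)$ by $\mathrm U(n)$.*
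2. *Give each connecting edge the lacing $(1,2)$, so that $\mathrm U(n)$ is short. Flavours are unchanged.*

*Then $(\mathcal C(\mathcal Q)\times\mathbb C^{2n})///\mathrm{Sp}(n)\cong\mathcal C(\mathcal Q')$ as graded Poisson varieties.*

## 9 Exceptional and Product Groups

A rule that edits a long leg must apply to $(1)-(2)-\cdots-(M-1)-[M]$ for large $M$. The Coulomb branch of this quiver is the nilpotent cone $\mathcal N_M\subset\mathfrak{gl}_M$ [5,21]. A rule with unitary output would return a framed unitary quiver. The same test applies to rules for unframed quivers, since the flavours can be written as a $\mathrm U(1)$ node and ungauged afterwards.

The obstruction uses a property familiar from symplectic duality; see [21, Conjecture 3.25], [17, §7.8] and [22]. The proof below allows loops and lacing.

**Lemma 7.** *On a conical Coulomb branch of a framed unitary quiver, the topological torus fixes only the origin.*

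*Proof.* The chiral ring has a filtration with associated graded ring $\bigoplus_m\mathbb C[w]^{W_m}r^m$, summed over dominant fluxes with stabilisers $W_m$. There $r^mr^{m'}=r^{m+m'}$, provided that no $q_\chi$ takes opposite signs on $m$ and $m'$ [6, §6], [7, §2].

Write $m=m_++m_-$, taking positive and negative parts entry by entry. Both operations are monotone, so $q_\chi(m_+)$ and $q_\chi(m_-)$ never have opposite signs. Also $\mathbb C[w]^{W_m}$ is generated by $\mathbb C[w]^{W_{m_+}}$ and $\mathbb C[w]^{W_{m_-}}$. Hence the ring is generated by Casimirs and by operators of non-zero topological charge. The latter vanish at a fixed point.

Suppose that some eigenvalue equals $y\neq0$ at a fixed point. Put $m_{i\alpha}=K/d_i$ where $w_{i\alpha}=y$, and $m_{i\alpha}=0$ elsewhere, with $K>0$ clearing denominators. This flux is neutral for every root and weight that vanishes at the point. By (2.2), $u^m$ is invertible on an étale neighbourhood of it. But $u^m$ has non-zero topological charge, a contradiction. So all Casimirs vanish too. ∎

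**Lemma 8.** *Let $H\subset\mathrm{SL}_N$ be connected, semisimple and irreducible. If $\dim H\ge N(N-1)/2$, then $H$ is $\mathrm{SL}_N$, $\mathrm{SO}(N)$ or $\mathrm{Sp}(N/2)$.*

*Proof.* If $H$ is not simple, then $N=N_1N_2$ with $N_i\ge2$ and $\dim H\le N_1^2+N_2^2-2$. This leaves only $\mathrm{SO}(4)$. For simple $H$, compare with the smallest representations.

- For $\mathfrak{sl}_k$ the bound gives $N\le3,4,6$ when $k=2,3,4$, and $N<k(k-1)/2$ when $k\ge5$. This leaves $\mathrm{SL}_k$, $\mathrm{SO}(3)$ and $\mathrm{SO}(6)$.
- For $\mathfrak{sp}_{2k}$ with $k\ge2$ it gives $N\le 2k+1$. This leaves $\mathrm{Sp}(k)$ and $\mathrm{SO}(5)$.
- For $\mathfrak{so}_k$ with $k\ge7$ it gives $N\le k$, so $H=\mathrm{SO}(k)$.
- The exceptional groups have dimensions $14,52,78,133,248$ and require $N\ge7,26,27,56,248$. All violate the bound. ∎

**Formal Statement of the Obstruction**

**Theorem 5.** *Let $H\subset\mathrm{GL}_M$ be connected and reductive, and let $R$ be any symplectic representation of $H$. Assume one of the following.*

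*(a) The derived group of $H$ acts on some irreducible summand $V\subset\mathbb C^M$ through a group other than $\mathrm{SL}(V)$, $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$.*

*(b) $H=H_1\times H_2$, and $\mathbb C^M$ contains $V_1\oplus V_2\oplus\mathbb C$, where $V_i$ is a non-trivial irreducible representation of $H_i$ alone.*

*Then, as a graded Poisson variety, $(\mathcal N_M\times R)///H$ is neither the Coulomb branch of a framed unitary quiver nor a finite cover of one.*

*Proof.* The functions with $\Delta=1$ on the quotient come from invariants linear in $x$ or quadratic on $R$. They are moment maps for the reductive centraliser $\mathfrak c$ of $H$ in $\mathfrak{gl}_M\oplus\mathfrak{sp}(R)$.

Suppose the quiver exists. Its topological moment maps lift to commuting elements of $\mathfrak c$, because every ideal of $\mathfrak c$ has a complementary ideal. These elements act semisimply on the quiver's chiral ring, so they may be replaced by their semisimple parts. After conjugation they act by scalars on each summand of a fixed irreducible decomposition of $\mathbb C^M$.

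By Lemma 7, it is enough to find a nilpotent $x\in\mathfrak h^\perp$ such that $0\notin\overline{Hx}$ and these scalars preserve $Hx$. The image of $(x,0)$ is then a fixed point other than the origin. A finite graded map cannot send it to the origin.

*(a)* Let $N=\dim V$ and look for $x$ in $\operatorname{End}V$, where the scalars act trivially. Nilpotent matrices are traceless, so $H$ may be replaced by the image of its derived group in $\mathrm{SL}(V)$. By Lemma 8, the nilpotent elements of $\mathfrak h^\perp\subset\operatorname{End}V$ form a variety of dimension at least
$$N(N-1)-\dim H>\tfrac12N(N-1).$$

By the Hilbert–Mumford criterion, the elements with $0\in\overline{Hx}$ lie in finitely many sets $H\cdot(\mathfrak h^\perp)_{>0}$. The subscript denotes positive weight for a one-parameter subgroup of $H$. The associated parabolic subgroup preserves $(\mathfrak h^\perp)_{>0}$. Each such set therefore has dimension at most
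$$\dim\mathfrak h_{>0}+\dim(\mathfrak h^\perp)_{>0}=\dim(\operatorname{End}V)_{>0}\le\tfrac12N(N-1).$$
Hence the required $x$ exists.

*(b)* Choose a weight basis adapted to the decomposition. Let it contain $e_1\in V_1$ and $e_2\in V_2$ of non-zero weight, and an invariant vector $e_3$. Let $x$ be
$$\begin{pmatrix}0&1&1\\1&0&0\\-1&0&0\end{pmatrix}$$
on these three vectors, and zero on the others. It is nilpotent. Its diagonal blocks vanish, so $x\in\mathfrak h^\perp$.

If $\pi_i$ projects onto $V_i$, the invariant $\operatorname{tr}(\pi_1x\pi_2x)$ equals 1. So $0\notin\overline{Hx}$. Given scalars on the summands, elements of the maximal tori of $H_1$ and $H_2$ can make the eigenvalues on $e_1,e_2,e_3$ equal. The combined transformation fixes $x$, so the scalars preserve $Hx$. ∎

**Comments.** Case (a) includes every embedding of a group with an exceptional factor, as well as $\mathrm{Spin}(7)\subset\mathrm{SU}(8)$. Case (b) shows that the rule of [4] for $\mathrm U(n)\times\mathrm U(n')$ had to leave the class of unitary quivers. Any rule for block-diagonal products of orthogonal or symplectic groups must do the same.

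### 9.1 $\overline{reg.A_{M-1}}///G_2$

Embed $G_2\subset\mathrm{SU}(7)\subset\mathrm{SU}(M)$. The nilpotent $7\times7$ matrices orthogonal to $\mathfrak g_2$ form a variety of dimension at least $42-14=28$. Those that map to the origin form a subvariety of dimension at most 21. So for every $M\ge7$ the quotient is not the Coulomb branch of a framed unitary quiver. Within the class of unitary quivers, this answers the $G_2$ question of [3] in the negative.

## 10 Outlook

The results concern Coulomb branch chiral rings. They make no claim about hyper-Kähler metrics, Higgs branches or full infrared dualities. Theorem 5 excludes general rules with unitary output. It leaves room for coincidences in special targets, and for rules involving other gauge groups, such as the orthosymplectic $G_2$ rule of [2].

Proposition 6 turns the proof of a rule into linear algebra on the leg. Natural next cases are the $\mathrm{SU}(n)$ rule of [1] and the product rules of [4], where the replacement $T'$ is a larger quiver. It is also open whether the isomorphisms above lift to the quantised Coulomb branches.
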